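\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem*{prop}{Proposition}

\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\qed\medskip}
\def\e{\varepsilon}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\one{{\bf 1}}

\begin{document}

\title{Sharp stabilization of isomorphisms from $\ell_p(\ell_2)$ and $H_p$ into $L_p[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<p\ne2<\infty$ and $\e>0$. Every isomorphism $T$ from $\ell_p(\ell_2)$ into $L_p[0,1]$ is a $(1+\e)$-isomorphism on some isometric copy $Y$ of $\ell_p(\ell_2)$. For $p=1$ this answers a question of Levy and Schechtman. For $p>1$ one can have $T(Y)$ complemented with constant $(1+\e)\gamma_p\gamma_{p'}$, where $\gamma_r$ is the $L_r$ norm of a standard Gaussian variable. The same holds for the dyadic Hardy space $H_p$, with the constant $\frac12\sqrt{pp'}\,\gamma_p\gamma_{p'}$. Both constants are optimal. Isomorphisms from $\ell_{q_1}(\cdots(\ell_{q_d}))$ into an arbitrary stable Banach space stabilize as well.
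\end{abstract}

\section{Introduction}

Let $1<p<\infty$ and let $B$ be one of $\ell_p$, $\ell_2$, $\ell_p(\ell_2)$ and $L_p=L_p[0,1]$. Every isomorphic copy of $B$ in $L_p$ contains a further copy which is complemented in $L_p$ \cite{KP,PR,JMST,HOS,LS}. This paper concerns how good the further copy and the projection can be. We write $p'=p/(p-1)$ and $\gamma_r=(\E|g|^r)^{1/r}$ for a standard Gaussian variable $g$.

Haydon, Odell and Schlumprecht \cite{HOS} showed that for $p>2$ each copy of $\ell_p(\ell_2)$ contains an almost isometric one which is $(1+\e)\gamma_p$-complemented. They used the corresponding fact for $\ell_2$, which goes back to Aldous \cite{Ald}; see also \cite{Als}. Levy and Schechtman \cite{LS} proved that for $1<p\ne2<\infty$ an isomorphism $T:\ell_p(\ell_2)\to L_p$ is a $(1+\e)$-isomorphism on an almost isometric copy of $\ell_p(\ell_2)$ whose image is $(1+\e)\max\{\gamma_p,\gamma_{p'}\}$-complemented. Their proof needs the unconditionality of the Haar system, and they asked whether isomorphisms stabilize also for $p=1$.

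For $B=L_p$ the closest result is due to Dosev, Johnson and Schechtman \cite[Theorem 3.4]{DJS}. For $1<p<2$ they stabilize isomorphisms $L_p\to L_p$ up to a constant depending on $p$, and up to $1+\e$ if both the domain and the range carry the Haar square function norm. The norms of their projections are bounded by an unspecified function of $p$.

Let $H_p$ be the dyadic Hardy space, that is, the space of Haar series with the norm $\|\sum a_Ih_I\|=\|(\sum a_I^2\one_I)^{1/2}\|_p$. For $1<p<\infty$ it is isomorphic to $L_p$, and we put
\[
K_p(\ell_2)=K_p(\ell_p(\ell_2))=\gamma_p\gamma_{p'},\qquad
K_p(H_p)=\tfrac12\sqrt{pp'}\,\gamma_p\gamma_{p'}.
\]

\begin{thm}\label{thm:main}
Let $0<p\ne2<\infty$ and let $E$ be $\ell_2$, $\ell_p(\ell_2)$ or $H_p$.

{\rm(a)} For every isomorphism $T$ from $E$ into $L_p$ and every $\e>0$ there is a subspace $Y\subset E$, isometric to $E$, on which $T$ is a $(1+\e)$-isomorphism. If $p>1$, one can in addition have a projection from $L_p$ onto $T(Y)$ of norm at most $(1+\e)K_p(E)$.

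{\rm(b)} Let $p>1$ and let $X_0\subset L_p$ be isometric to $E$. Every projection from $L_p$ onto a subspace of $X_0$ isomorphic to $E$ has norm at least $K_p(E)$.
\end{thm}

The case $p=1$, $E=\ell_1(\ell_2)$ answers the question of \cite{LS}. The constants of \cite{HOS,LS} are described there as best possible. Since $\gamma_r<1$ for $r<2$, the true constant is strictly smaller for every $p\ne2$. For $E=H_p$ the theorem gives the best constant in the theorem of Johnson, Maurey, Schechtman and Tzafriri \cite{JMST}: {\em the infimum of the $K$ such that every copy of $L_p$ in $L_p$ contains a $K$-complemented copy of $L_p$ is $\frac12\sqrt{pp'}\,\gamma_p\gamma_{p'}$.} The case $E=\ell_2$ is essentially known, and $\gamma_p\gamma_{p'}$ is the classical norm of the Gaussian projection (compare \cite{GLR}).

Theorem \ref{thm:main} comes from a normal form for arbitrary operators. Each of the three spaces has a natural isometric embedding into an $L_p$ space, obtained by multiplying its basis vectors by independent Gaussian variables. Its copies in $L_p$ are the {\em Gaussian embeddings} defined in Section \ref{sec:pre}.

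\begin{thm}\label{thm:form}
Let $p$ and $E$ be as in Theorem \ref{thm:main}. For every bounded operator $T:E\to L_p$ and every $\e>0$ there are an isometry $J:E\to E$, a Gaussian embedding $U:E\to L_p$ and $c\ge0$ with $\|TJ-cU\|\le\e$.
\end{thm}

In the Banach space range, the stabilization of $\ell_p(\ell_2)$ depends neither on the exponents nor on the range being $L_p$.

\begin{thm}\label{thm:stable}
Let $1\le q_1,\dots,q_d<\infty$ and let $T$ be an isomorphism from $E=\ell_{q_1}(\ell_{q_2}(\cdots(\ell_{q_d})))$ into a stable Banach space. For every $\e>0$, $T$ is a $(1+\e)$-isomorphism on a subspace of $E$ isometric to $E$.
\end{thm}

The case $d=1$ is contained in the work of Krivine and Maurey \cite{KM}, on which the proof rests. The theorem covers, for example, all embeddings of $\ell_r(\ell_q)$ into $L_p$, $1\le p\le r\le q\le2$.

The proof of Theorem \ref{thm:form} shares with \cite{JMST,DJS,LS} the use of an $L_{p/2}$-valued measure. Here its values are variances of Gaussian limits rather than limits of square functions, so no basis of the range is needed.

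\section{Preliminaries}\label{sec:pre}

Scalars are real. Isomorphisms and isometries are linear and need not be onto. A {\em $K$-isomorphism} satisfies $a\|x\|\le\|Tx\|\le Ka\|x\|$ for some $a>0$. We put $s=p/2$ and $\bar p=\min\{p,1\}$, so that $s\ne1$ and $\|\cdot\|_p^{\bar p}$ is subadditive.

For $E=\ell_2$, $\ell_p(\ell_2)$, $H_p$ let $M$ be, respectively, a point, $\N$ with the counting measure, and $[0,1)$. We view $E$ as a subspace of $L_p(M;\ell_2)$. Its elements are sequences $x=(x(n))_{n\ge0}$ of functions on $M$, and
\[
\|x\|=\|S(x)\|_p,\qquad S(x)=\Big(\sum_n x(n)^2\Big)^{1/2}.
\]
In the first two cases $E$ is the whole space. In the third, $x(n)$ must be constant on the dyadic intervals of length $2^{-n}$. The natural basis of $E$ consists of the vectors $\one_I\otimes e_n$, where $I$ is a point or, in the third case, such an interval; in that case the vector is $h_I$. We call $n$ its {\em level}. The basis is $1$-unconditional.

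Let $\Omega=M\times\R^{\N}$, with the standard Gaussian measure on the second factor. Then
\[
Gx(t,z)=\gamma_p^{-1}\sum_n x(n)(t)\,z_n
\]
defines an isometry $G:E\to L_p(\Omega)$. A {\em Gaussian embedding} is an operator $U=WG$, where $W:L_p(\Omega)\to L_p$ is an isometry.

We use three known facts.
\begin{itemize}
\item For $p\ge1$, the range of an isometry between $L_p$ spaces is $1$-complemented \cite{La}.
\item Given finitely many finite absolutely continuous measures on $[0,1]$, some finite union of intervals bisects all of them \cite{HR}.
\item If each $Z_n$ is standard Gaussian and independent of $(d_1,\dots,d_n,Z_1,\dots,Z_{n-1})$, then for $0<p<\infty$
\begin{equation}\label{eq:BDG}
\Big\|\sum d_nZ_n\Big\|_p\le C_p\Big\|\Big(\sum d_n^2\Big)^{1/2}\Big\|_p .
\end{equation}
This is the Burkholder--Davis--Gundy inequality for the Brownian integral of a step process \cite[Chapter IV, \S4]{RY}.
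\end{itemize}

We also need a variant of a familiar convex compactness principle.

\begin{lm}\label{lm:convex}
Let $V_n\ge0$ be functions whose convex hull is bounded in $L_s(\mu)$. Then there are $V_n'\in{\rm conv}\{V_k:k\ge n\}$ which converge in $L_s(\mu)$.
\end{lm}

\pf
Let $m_n$ be the supremum (if $s<1$) or the infimum (if $s>1$) of $\int V^s$ over ${\rm conv}\{V_k:k\ge n\}$. This bounded monotone sequence has a limit $m$. Choose $V'_n$ in the $n$-th hull with $\int (V'_n)^s\to m$, and put
\[
\Delta(u,v)=\Big|\Big(\frac{u+v}2\Big)^s-\frac{u^s+v^s}2\Big|.
\]
For $k,l\ge n$ the number $\int((V'_k+V'_l)/2)^s$ lies between $m_n$ and $\frac12\int((V'_k)^s+(V'_l)^s)$. Hence $\int\Delta(V'_k,V'_l)\to0$ as $k,l\to\infty$. The function $\Delta$ vanishes only on the diagonal. By homogeneity and compactness, for each $\eta>0$ there is $C_\eta$ with $|u-v|^s\le\eta(u^s+v^s)+C_\eta\Delta(u,v)$ for all $u,v\ge0$. So $(V'_n)$ is a Cauchy sequence.
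\endpf

\section{Gaussian limits of $\ell_2$ sequences in $L_p$}\label{sec:gauss}

Fix a bounded operator $T:E\to L_p$ and put $C=(\|T\|/\gamma_p)^p$.

For $f_k\in L_p$ and $0\le V\in L_s$ write $f_k\Rightarrow V$ if $\{|f_k|^p\}$ is equi-integrable and $e^{i\xi f_k}\to e^{-\xi^2V/2}$ weak$^*$ in $L_\infty$ for every rational $\xi$. Then, on each set of positive measure, $f_k$ converges in distribution to $\sqrt V g$, where $g$ is an independent standard Gaussian variable on an auxiliary space.

A {\em profile} is a function $b\ge0$ on $M$ which is finitely supported or, for $E=H_p$, a dyadic step function. A {\em $b$-sequence} is a sequence $(x_k)$ in $E$ such that $S(x_k)^2=b$ and $x_k$ is a finite combination of basis vectors of level at least $k$. Let $\Gamma(b)$ be the closure in $L_s$ of the set of all $V$ such that $Tx_k\Rightarrow V$ for some $b$-sequence.

Part (iii) of the next lemma is a central limit theorem for blocks, of the kind found in \cite{Ald,Als}. We prove it by choosing the coefficients at random, in the spirit of \cite{Su}.

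\begin{lm}\label{lm:Gamma}
Let $b,b'$ be profiles and $\lambda\ge0$.

{\rm(i)} $\int V^s\le C\int b^s$ for $V\in\Gamma(b)$.

{\rm(ii)} $\lambda\Gamma(b)\subset\Gamma(\lambda b)$ and $\Gamma(b)+\Gamma(b')\subset\Gamma(b+b')$. In particular, $\Gamma(b)$ is convex.

{\rm(iii)} $\Gamma(b)$ is not empty.
\end{lm}

\pf
If $Tx_k\Rightarrow V$, then $\|Tx_k\|_p^p\to\gamma_p^p\int V^s$. This gives (i).

The first inclusion in (ii) is clear. For the second, let $Tx_k\Rightarrow V$ and $Tx'_l\Rightarrow V'$ for a $b$-sequence and a $b'$-sequence. In the weak$^*$ topology
\[
\lim_k\lim_l e^{i\xi T(x_k+x'_l)}=e^{-\xi^2(V+V')/2}.
\]
This topology is metrizable on bounded sets. So if $l(k)$ grows fast enough, $(x_k+x'_{l(k)})$ is a $(b+b')$-sequence and $T(x_k+x'_{l(k)})\Rightarrow V+V'$.

To prove (iii), put $f_k=T(\sqrt b\otimes e_k)$, which makes sense for large $k$. Then $\|\sum a_kf_k\|_p\le C_1\|a\|_2$. Let $g=(g_k)$ be an independent standard Gaussian sequence. For $\|a\|_2=1$,
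\[
\gamma_p^p\int\Big(\sum a_k^2f_k^2\Big)^s=\E\Big\|\sum a_kg_kf_k\Big\|_p^p\le C_1^p\max\{1,\gamma_p^p\}.
\]
Hence Lemma \ref{lm:convex} applies to the averages $n^{-1}\sum_{n<k\le2n}f_k^2$. It gives finitely supported unit vectors $(a_{n,k})_{k>n}$ in $\ell_2$, with $|a_{n,k}|\le n^{-1/2}$, such that $V_n=\sum_k a_{n,k}^2f_k^2$ converges in $L_s$ to some $V$. Put $X_n(g)=\sum_k a_{n,k}g_kf_k$.

For a dyadic interval $A$ and a rational $\xi$ let $F_n(g)=\int_Ae^{i\xi X_n(g)}$. Then $|F_n|\le1$ and
\[
|F_n(g)-F_n(g')|\le2\big(C_1|\xi|\,n^{-1/2}\|g-g'\|_2\big)^{\bar p}.
\]
By Gaussian concentration, the $r$-neighbourhood of a set of measure at least $1/2$ has measure at least $1-e^{-r^2/2}$. Applying this with $r=n^{1/4}$ to the real and imaginary parts of $F_n$, we get $F_n-\E F_n\to0$ in probability. Moreover,
\[
\E F_n=\int_Ae^{-\xi^2V_n/2}\to\int_Ae^{-\xi^2V/2},
\]
and $\sum_k a_{n,k}^2g_k^2\to1$ in probability. Pass to a subsequence along which these countably many convergences hold almost surely.

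Since $\E\|X_n\|_p^p\to\gamma_p^p\int V^s$, Fatou's lemma provides a $g$ for which they all hold and $\liminf\|X_n(g)\|_p^p\le\gamma_p^p\int V^s$. Along a subsequence realizing the lower limit, $X_n(g)$ converges in distribution to a variable with $p$-th absolute moment $\gamma_p^p\int V^s$. Thus the moments converge, the $p$-th powers are equi-integrable, and $X_n(g)\Rightarrow V$. It remains to normalize the vectors $(a_{n,k}g_k)_k$, whose norms tend to $1$.
\endpf

\begin{lm}\label{lm:select}
Let $V\in\Gamma(b)$, $\eta>0$, $N\in\N$, and let $\mathcal A$ be a finite algebra of measurable subsets of $[0,1]$. There are a finite combination $x$ of basis vectors of level greater than $N$ with $S(x)^2=b$, a simple function $u\ge0$, and a standard Gaussian variable $Z$ on $[0,1]$ independent of the algebra generated by $\mathcal A$ and $u$, such that
\[
\|u-\sqrt V\|_p<\eta,\qquad\|Tx-uZ\|_p<\eta.
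\]
\end{lm}

\pf
We may assume that $Tx_k\Rightarrow V$ for a $b$-sequence. Choose a simple $u\ge0$ with $\max\{1,\gamma_p\}\|u-\sqrt V\|_p<\eta$, and simple $f_k$ with $\|f_k-Tx_k\|_p\to0$.

Let $A$ be an atom of the algebra generated by $\mathcal A$ and $u$, with its normalized measure. On an extension of $A$, the quantile coupling gives variables $Y_k$, distributed as $f_k$ is on $A$, which tend to $\sqrt Vg$ almost surely. By equi-integrability they converge in $L_p$. Since $f_k$ is simple and its level sets are non-atomic, there is $Z_k$ on $A$ itself such that $(f_k,Z_k)$ is distributed as $(Y_k,g)$. As $u$ is constant on $A$,
\[
\int_A|f_k-uZ_k|^p\to\gamma_p^p\int_A|\sqrt V-u|^p .
\]
Do this on each atom, and take $x=x_k$, $Z=Z_k$ with $k$ large.
\endpf

\section{Proof of the normal form}

For $H_p$ we need to know that a positive operator on $L_s$ is locally a weighted composition operator, up to a small remainder. The idea of following the largest atom comes from \cite{ES,Ka,JMST,DJS}.

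\begin{lm}\label{lm:local}
Let $\Lambda:L_s\to L_s$ be bounded and positive, and let $\delta>0$. There are a dyadic interval $K$, a simple function $v\ge0$, a measurable map $\sigma:\{v>0\}\to K$ under which null sets have null preimages, and $\rho\ge0$ with $\int_K\rho\le\delta|K|$, such that the operator $Rb=\Lambda b-v\cdot(b\circ\sigma)$ satisfies
\begin{equation}\label{eq:R}
Rb\ge0,\qquad\int(Rb)^s\le\int_K\rho\, b^s
\end{equation}
for every bounded measurable $b\ge0$ supported in $K$.
\end{lm}

\pf
Write $\Lambda(L)=\Lambda\one_L$, so that $\int\Lambda(L)^s\le C_0|L|$. For a dyadic interval $K$, let $m_n(K)$ be the sum of $\Lambda(L)^s$ over the dyadic $L\subset K$ of length $2^{-n}$. It increases with $n$ if $s<1$ and decreases if $s>1$. So it converges a.e.\ and in $L_1$ to some $m(K)$, which is additive in $K$. We have
\[
\sum_{|K|=2^{-n}}\int|\Lambda(K)^s-m(K)|=\int|m_n([0,1))-m([0,1))|\to0 .
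\]
Hence, given $\eta>0$, we can fix $K$ such that $\lambda=\Lambda(K)$ and $m=m(K)$ satisfy $\int|\lambda^s-m|\le\eta|K|$.

Let $a$ be the decreasing limit of $a_n=\max\{\Lambda(L):L\subset K,\ |L|=2^{-n}\}$. Where $\lambda>0$, we have $m_n(K)\le a_n^{s-1}\lambda$ if $s>1$, and the reverse inequality if $s<1$. So for $1/2<\theta<1$,
\[
|\lambda^s-m|\ge|1-\theta^{s-1}|\,\lambda^s\quad\mbox{on }\{a\le\theta\lambda\}.
\]
It follows that
\[
\int\big(\lambda-a\one_{\{a>\theta\lambda\}}\big)^s\le\Big(C_0(1-\theta)^s+\frac{\eta}{|1-\theta^{s-1}|}\Big)|K|.
\]
Choose first $\theta$ and then $\eta<\delta/3$ so that the right side is less than $\delta|K|/3$. Take a simple $v$ with $0\le v\le a\one_{\{a>\theta\lambda\}}$ and $\int(\lambda-v)^s<\delta|K|/3$.

If $v(t)>0$, then at each level exactly one dyadic $L\subset K$ has $\Lambda(L)(t)>\lambda(t)/2$. These intervals are nested; let $\sigma(t)$ be their limit point. Let $A_L$ be the set of $t$ for which $L$ is one of them. Then $v\one_{A_L}\le\Lambda(L)$. Since $v$ is simple, this gives $|A_L|\le C'|L|$. Thus points have null preimages, $A_L=\sigma^{-1}(L)$ a.e., and $|\sigma^{-1}(B)|\le C'|B|$ for Borel sets $B$. So $R$ is bounded on $L_s(K)$. It is positive on dyadic step functions, hence positive.

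{\bf Case 1} ($s>1$): H\"older's inequality for positive operators gives $(Rb)^s\le(\lambda-v)^{s-1}R(b^s)$. Take $\rho=R^*((\lambda-v)^{s-1})$, whose integral is $\int(\lambda-v)^s$.

{\bf Case 2} ($s<1$): For dyadic $L\subset K$ let $\nu(L)$ be the increasing limit, as $n\to\infty$, of $\sum\int(R\one_{L'})^s$, summed over the dyadic $L'\subset L$ of length $2^{-n}$. Then $\nu$ is additive and $\nu(L)\le C_0|L|$, so $\nu$ has a bounded density $\rho$. Subadditivity of $t^s$ gives (\ref{eq:R}) for dyadic step functions, and the general case follows by continuity. Finally, $R\one_L(t)$ differs from $\Lambda(L)(t)$ for at most one $L$ at each level, and so
\[
\sum_{L\subset K,\ |L|=2^{-n}}(R\one_L)^s\le m-v^s+(\lambda-v)^s\le|m-\lambda^s|+2(\lambda-v)^s .
\]
Hence $\int_K\rho\le\delta|K|$.
\endpf

\noindent{\bf Proof of Theorem \ref{thm:form}.}
Fix $\delta>0$. List the basis of $E$ as $\varphi_1,\varphi_2,\dots$, by increasing level if $E=H_p$. Choose $\eta_n>0$ with $\sum(\eta_n/\|\varphi_n\|)^{\bar p}\le\delta^{\bar p}$. We construct $x_n\in E$, $0\le V_n\in L_s$, simple functions $u_n,w_n\ge0$ and standard Gaussian variables $Z_n$ with the following properties.
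\begin{itemize}
\item[(P1)] $\|Tx_n-u_nZ_n\|_p<\eta_n$ and $\|u_n-\sqrt{V_n}\|_p<\eta_n$.
\item[(P2)] $Z_n$ is independent of $\big((u_k,w_k)_{k\le n},(Z_k)_{k<n}\big)$.
\item[(P3)] $J\varphi_n=x_n$ defines an isometry.
\item[(P4)] $\|(\sum a_n^2(\sqrt{V_n}-w_n)^2)^{1/2}\|_p\le\delta\|\sum a_n\varphi_n\|$ for all finite sums.
\item[(P5)] $w_nZ_n=cU\varphi_n$ for some $c\ge0$ and some Gaussian embedding $U$.
\end{itemize}
These suffice. Indeed, for a finite sum $x=\sum a_n\varphi_n$ of norm one we have $|a_n|\le1/\|\varphi_n\|$ and
\[
TJx-cUx=\sum a_n(Tx_n-u_nZ_n)+\sum a_n(u_n-w_n)Z_n .
\]
The first sum has norm at most $\delta$. By (\ref{eq:BDG}), (P1) and (P4), the second has norm at most $2^{1/\bar p}C_p\delta$.

\medskip
{\bf Arranging independence.} This part is common to all cases, and is akin to the approximation method of \cite{BP}. During the induction we keep a growing finite algebra of subsets of $[0,1]$, the {\em current algebra}. A {\em new bit} is a $\{0,1\}$-valued function of mean $1/2$ which is independent of the current algebra, and which is then added to it. The bits created after any given moment are thus independent, and jointly independent of the algebra current at that moment.

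At step $n$ we add $w_n$ to the current algebra. Using Lemma \ref{lm:select} as described below, we then obtain $x_n$, $u_n$ and a Gaussian variable $Z_n'$ satisfying (P1). We add $u_n$ to the algebra; $Z'_n$ is independent of the result. Write $Z_n'=\Phi^{-1}(\xi_n)$, where $\Phi$ is the normal distribution function and $\xi_n$ is uniform. The function $\Phi^{-1}$ is a limit in $L_p$ of dyadic step functions and $u_n$ is bounded. So there is $m_n$ such that (P1) holds for $\Phi^{-1}(\xi)$ whenever $\xi$ is uniform and has the same first $m_n$ binary digits as $\xi_n$. We record the first $m_n+1$ digits of $\xi_n$ as new bits, and call the last of them $\theta_n$.

When the induction is over, choose disjoint infinite sets $N_n\subset\{k:k>n\}$. Put $Z_n=\Phi^{-1}(\xi)$, where the digits of $\xi$ are the first $m_n$ digits of $\xi_n$ followed by $\theta_k$, $k\in N_n$. The $Z_n$ depend on disjoint sets of bits, and the bits of $Z_n$ were all created after $u_n$ and $w_n$ had been added. So (P1) and (P2) hold.

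\medskip
{\bf Case 1} ($E=\ell_p(\ell_2)$ or $\ell_2$): Let $E=\ell_p(\ell_2)$ and choose $\Lambda_j\in\Gamma(\one_{\{j\}})$. By Lemma \ref{lm:Gamma}, $\Lambda b=\sum b(j)\Lambda_j$ belongs to $\Gamma(b)$ for every profile $b$. As in \cite[Lemma 3]{LS}, there are disjointly supported profiles $b_k$ with $\sum_jb_k(j)^s=1$ and $\Lambda b_k\to0$ in measure. We recall why.

If $s>1$, then $\sum_{j\in F}\int\Lambda_j\le(C|F|)^{1/s}$ for all finite $F$. Hence $\int\Lambda_j\to0$, and $b_k=\one_{\{k\}}$ will do. If $s<1$, the subsequence splitting lemma \cite[Lemma 5.2.8]{AK} gives, along a subsequence, disjoint sets $A_j$ such that the $s$-th powers of $\Lambda_j'=\Lambda_j\one_{A_j^c}$ are equi-integrable. Take disjoint sets $F_k$ of $k$ indices from this subsequence and $b_k=k^{-1/s}\one_{F_k}$. The measure of $\bigcup_{j\in F_k}A_j$ tends to $0$, and for every $r>0$
\[
\int\Big(k^{-1/s}\sum_{j\in F_k}\Lambda'_j\Big)^s\le k^{s-1}r^s+\sup_j\int_{\{\Lambda'_j>r\}}(\Lambda'_j)^s .
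\]
So again $\Lambda b_k\to0$ in measure.

The sequence $\sqrt{\Lambda b_k}$ is bounded in $L_p$ and tends to $0$ in measure. Passing to a subsequence and using a gliding hump, we find disjointly supported simple functions $v_k\ge0$, all of the same $L_p$ norm $c_0\ge0$, with
\begin{equation}\label{eq:hump}
\sum_k\|\sqrt{\Lambda b_k}-v_k\|_p^{\bar p}\le\delta^{\bar p}.
\end{equation}
If $\varphi_n=\one_{\{k\}}\otimes e_i$, put $V_n=\Lambda b_k$ and $w_n=v_k$, and write $Z_{k,i}$ for $Z_n$. At step $n$ apply Lemma \ref{lm:select} to $V_n\in\Gamma(b_k)$, with $N$ above all the levels used before. Then
\[
S\Big(\sum a_nx_n\Big)^2=\sum_k\alpha_k^2\,b_k ,
\]
where $\alpha_k$ is the $\ell_2$ norm of the $k$-th column of $\sum a_n\varphi_n$. This gives (P3), and (P4) follows from (\ref{eq:hump}).

If $c_0=0$, then (P5) holds with $c=0$. Otherwise put
\[
WF=c_0^{-1}\sum_kv_k\,F\big(k,(Z_{k,i})_i\big).
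\]
This is an isometry, because the $v_k$ are disjointly supported and $(Z_{k,i})_i$ is a standard Gaussian sequence independent of $v_k$. Thus (P5) holds with $c=c_0\gamma_p$.

For $E=\ell_2$ there is a single $k$, with $b_1=1$, and $v_1$ is any simple function satisfying (\ref{eq:hump}).

\medskip
{\bf Case 2} ($E=H_p$): We first construct a positive operator. Choose $V^L\in\Gamma(\one_L)$ for each dyadic $L$. For dyadic $K$ with $|K|\ge2^{-n}$ let $\Lambda_n(K)$ be the sum of $V^L$ over the $L\subset K$ of length $2^{-n}$. For smaller $K$ let $\Lambda_n(K)=V^K$. All convex combinations of the $\Lambda_n(K)$ lie in $\Gamma(\one_K)$.

Regard $\Lambda_n$ as a function of $(t,K)$ and give $K$ the weight $|K|$. Since $\sum_K|K|^2<\infty$, Lemma \ref{lm:convex} applies. The limit satisfies $\Lambda(K)\in\Gamma(\one_K)$ and is additive in $K$. Its linear extension has $\Lambda b\in\Gamma(b)$ for all profiles. By Lemma \ref{lm:Gamma}(i) it extends to a bounded positive operator on $L_s$.

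Apply Lemma \ref{lm:local}, with $\delta^p$ in place of $\delta$, to get $K,v,\sigma,\rho$. Put $\omega=|K|^{-1/p}$ and start with the algebra generated by $v$. We index the steps by the dyadic intervals $I$. Along the way we build finite unions of intervals $B_I\subset K$, with $B_{[0,1)}=K$, and we set
\[
A_I=\sigma^{-1}(B_I),\qquad V_I=\omega^2\Lambda\one_{B_I},\qquad w_I=\omega\sqrt v\,\one_{A_I}.
\]
The vectors $x_I$ will have disjoint Haar supports and $S(x_I)=\omega\one_{B_I}$. Call a dyadic interval {\em free} if it contains no $L$ for which $h_L$ has been used so far. At each step almost every point will lie in a free interval.

Suppose that $B_I$ is known. Up to a null set it is a disjoint union of free dyadic intervals $L_1,L_2,\dots$. Let $B'=L_1\cup\dots\cup L_m$. Apply Lemma \ref{lm:select} to $\omega^2\Lambda\one_{B'}\in\Gamma(\omega^2\one_{B'})$, with $N$ above the levels of $L_1,\dots,L_m$, to get $x'$, $u_I$ and $Z_I'$. Put
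\[
x_I=x'+\omega\sum_{k>m}h_{L_k}.
\]
Since $T$ and $\Lambda$ are bounded, (P1) holds if $m$ is large and the error in the lemma is small. Only finitely many Haar functions were used inside each $L_k$, and none outside $B_I$. So almost every point still lies in a free interval.

After recording the digits of $Z'_I$, split $B_I$ into finite unions of intervals $B_{I^-}$ and $B_{I^+}$, indexed by the two halves of $I$. Do it so as to bisect Lebesgue measure, $\rho\,dt$, and the measures $B\mapsto|P\cap\sigma^{-1}(B)|$ for the atoms $P$ of the current algebra, all restricted to $B_I$. The set $A_I$ belongs to this algebra. So there is a new bit $\beta_I$ which equals $0$ on $A_{I^-}$ and $1$ on $A_{I^+}$; on the atoms outside $A_I$ we define it by halving them arbitrarily. This completes the step.

The sets $B_I$ form a tree with $|B_I|=|K||I|$ and $\int_{B_I}\rho=|I|\int_K\rho$. The first identity gives (P3). Next, $(\sqrt{V_I}-w_I)^2\le V_I-w_I^2=\omega^2R\one_{B_I}$. Put $b=\sum a_I^2\one_{B_I}$. By (\ref{eq:R}) and the second identity, the $p$-th power of the left side of (P4) is at most
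\[
\frac1{|K|}\int(Rb)^s\le\frac1{|K|}\int_K\rho\,b^s=\frac{\int_K\rho}{|K|}\,\Big\|\sum a_Ih_I\Big\|^p\le\delta^p\Big\|\sum a_Ih_I\Big\|^p .
\]

It remains to check (P5), and we may assume $v\ne0$. For $t\in[0,1]$, start from $[0,1)$ and repeatedly pass from $I$ to $I^-$ or $I^+$ according to $\beta_I(t)$. Let $\pi(t)$ be the limit point. Then $\pi$ is uniform and $A_I=\{v>0\}\cap\pi^{-1}(I)$ a.e. The variables $v$, $\pi$ and all the $Z_I$ are independent. Hence $Z^{(n)}=\sum_{|I|=2^{-n}}\one_I(\pi)Z_I$, $n\ge0$, is a standard Gaussian sequence independent of $(v,\pi)$. So
\[
WF=\|\sqrt v\|_p^{-1}\sqrt v\,F\big(\pi,(Z^{(n)})_n\big)
\]
is an isometry, and (P5) holds with $c=\omega\gamma_p\|\sqrt v\|_p$.
\endpf

\section{Proof of the main result}

For $1<p<\infty$ let $\Pi$ be the natural projection of $L_p(M;\ell_2)$ onto $E$. For $\ell_2$ and $\ell_p(\ell_2)$ it is the identity. For $H_p$ it is Stein's projection $(f_n)\mapsto(\E_nf_n)$ \cite{St}, where $\E_n$ averages over the dyadic intervals of length $2^{-n}$. We need its norm, and include the short computation as a tool only.

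\begin{lm}\label{lm:stein}
For $E=H_p$ we have $\|\Pi\|=\frac12\sqrt{pp'}$. Thus $K_p(E)=\gamma_p\gamma_{p'}\|\Pi\|$ in all three cases.
\end{lm}

\pf
For a finite sequence $f$ put $a_n=\E_nf_n$, $y_n=\sum_{k\le n}a_k^2$, $y_{-1}=0$ and $y=\sup y_n$. Let $b_n=(y_n^{p/2}-y_{n-1}^{p/2})/a_n$, with $b_n=0$ where $a_n=0$. The Cauchy--Schwarz inequality gives $b_n^2\le\frac{p^2}4\int_{y_{n-1}}^{y_n}u^{p-2}du$, so $\sum b_n^2\le\frac{pp'}4y^{p-1}$. Since $\E_nb_n=b_n$,
\[
\|\Pi f\|^p=\sum\int b_na_n=\sum\int b_nf_n\le\tfrac12\sqrt{pp'}\,\|\Pi f\|^{p-1}\|f\| .
\]

For the lower bound put $\theta=1-2^{-l}$, $\alpha=\theta^{2/p}$ and $\beta=\theta^{2/p'}$. Cut the binary digits of $t$ into groups of $l$, and let $X(t)$ be the number of groups preceding the first one that consists of zeros. Then $|\{X=i\}|=(1-\theta)\theta^i$. For $0\le j\le m$ let $f_{jl}=(\alpha^{-X}\beta^{X-j})^{1/2}\one_{\{X\ge j\}}$, and let the other $f_n$ vanish. Summing a geometric series gives
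\[
\E_{jl}f_{jl}=\frac{1-\theta}{1-\beta}\,(\alpha^{-X}\alpha^{X-j})^{1/2}\one_{\{X\ge j\}} .
\]
As $m\to\infty$,
\[
\|f\|^p=(1-\theta)\sum_{i\ge0}\Big(\sum_{j\le\min\{i,m\}}\beta^{i-j}\Big)^{p/2}\sim(1-\theta)(1-\beta)^{-p/2}\,m ,
\]
and $\|\Pi f\|$ is computed in the same way. So $\|\Pi f\|/\|f\|$ tends to $(1-\theta)/\sqrt{(1-\alpha)(1-\beta)}$. This tends to $\frac12\sqrt{pp'}$ as $l\to\infty$.
\endpf

\noindent{\bf Proof of Theorem \ref{thm:main}(a).}
Since $T$ is bounded below, the constant $c$ in Theorem \ref{thm:form} stays away from $0$ as the error tends to $0$. So for every $\eta>0$ we can arrange that
\begin{equation}\label{eq:near}
\|T_1-U\|\le\eta,\qquad\mbox{where } T_1=c^{-1}TJ,\quad U=WG .
\end{equation}
For small $\eta$, $T$ is then a $(1+\e)$-isomorphism on $Y=J(E)$.

Let $p>1$. For $F\in L_p(\Omega)$ put $(B_0F)(t)=\gamma_p\,(\E_z[F(t,z)z_n])_n$. Since $\|\sum a_nz_n\|_{p'}=\gamma_{p'}\|a\|_2$, H\"older's inequality shows that $B_0:L_p(\Omega)\to L_p(M;\ell_2)$ has norm at most $\gamma_p\gamma_{p'}$. Also $B_0Gx=x$. Let $P_0$ be a norm one projection onto the range of $W$, and put $B=\Pi B_0W^{-1}P_0$. Then $BU$ is the identity of $E$ and $\|B\|\le K_p(E)$. For small $\eta$ the operator $BT_1$ is invertible, and $T_1(BT_1)^{-1}B$ is a projection onto $T(Y)$ of norm at most $(1+\eta)K_p(E)/(1-\eta K_p(E))$.
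\endpf

For the lower bound we need test functions. A polynomial is {\em multilinear} if it has degree at most one in each variable.

\begin{lm}\label{lm:test}
Let $1<p<\infty$ and $\eta>0$. There is $N$ such that for every finitely supported unit vector $\alpha\in\ell_2$ with $\max|\alpha_n|\le N^{-1/2}$ there is a multilinear polynomial $\Psi$ in the Gaussian variables $z_n$, $n\in{\rm supp}\,\alpha$, with linear part $\sum\alpha_nz_n$ and $\|\Psi\|_p\le(1+\eta)/\gamma_{p'}$.
\end{lm}

\pf
The function $\psi_0(g)=\gamma_{p'}^{-p'}|g|^{p'-1}{\rm sign}\,g$ has $\E g\psi_0(g)=1$ and $\|\psi_0(g)\|_p=1/\gamma_{p'}$. Polynomials are dense in Gaussian $L_p$. So there is a finite combination $\psi=\sum c_k{\rm He}_k$ of monic Hermite polynomials with $c_1=1$ and $\|\psi(g)\|_p<(1+\eta)/\gamma_{p'}$. In the orthogonal expansion
\[
{\rm He}_k\Big(\sum\alpha_nz_n\Big)=\sum_{|\beta|=k}\frac{k!}{\beta!}\,\alpha^\beta\prod_n{\rm He}_{\beta_n}(z_n),
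\]
the terms in which some $\beta_n\ge2$ have total squared $L_2$ norm at most $k!\binom k2\sum\alpha_n^4\le k!\binom k2/N$. Delete all these terms from $\psi(\sum\alpha_nz_n)$ to obtain $\Psi$. On Gaussian polynomials of bounded degree the $L_p$ and $L_2$ norms are equivalent, so the change is small in $L_p$ when $N$ is large.
\endpf

Part (b) of Theorem \ref{thm:main} is the case $d=1$ of the next statement. The proof combines a gliding hump, as in \cite{LP}, with the usual averaging over signs.

\begin{prop}
Let $1<p\ne2<\infty$. Let $P$ be a projection from $L_p$ onto a subspace $X$ which contains an isomorphic copy of $E$. If there is a $d$-isomorphism from $X$ into a Banach space $\mathcal Y$ with a $1$-unconditional basis, then $d\|P\|\ge K_p(E)$.
\end{prop}

\pf
Let $A:X\to\mathcal Y$ satisfy $\|x\|\le\|Ax\|\le d\|x\|$. Apply (\ref{eq:near}) to an isomorphism $T:E\to X$. The operator $D=APW$ has norm at most $d\|P\|$, and $\|DGx\|\ge(1-(1+\|P\|)\eta)\|x\|$. So it is enough to show that if $D:L_p(\Omega)\to\mathcal Y$ satisfies $\|DGx\|\ge\|x\|$ on $E$, then $\|D\|\ge\gamma_p\gamma_{p'}\|\Pi\|$.

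Fix $\eta>0$ and take $N$ from Lemma \ref{lm:test}. Choose $f=(f_0,\dots,f_m)$ of norm one in $L_p(M;\ell_2)$ such that $\bar f=\Pi f$ has norm at least $\|\Pi\|-\eta$. For $\ell_2$ and $\ell_p(\ell_2)$ take $m=0$, with $f_0$ the indicator of a point. For $H_p$ we may take all the $f_j$ to be functions of the first $m$ Rademacher functions $r_1,\dots,r_m$. Then $\bar f_j$ is the conditional expectation of $f_j$ given $r_1,\dots,r_j$.

We choose sets $F_j$ of $N$ integers and integers $k_j$ with $F_0<k_1<F_1<\dots<k_m<F_m$, and we substitute $r_{k_i}$ for $r_i$ in all the $f_j$ and $\bar f_j$. We also choose basis projections $Q_n$ of $\mathcal Y$ with disjoint finite supports, so that
\begin{equation}\label{eq:diag}
\|Q_nD(f_jz_n)-D(\bar f_jz_n)\|<\frac{\eta}{(m+1)N}\qquad(n\in F_j).
\end{equation}
To achieve this, pick the integers one at a time in increasing order. When $n\in F_j$ is to be picked, $\bar f_j$ is already determined, and $\bar f_jz_n\to0$ weakly as $n\to\infty$. So for large $n$ the vector $D(\bar f_jz_n)$ is almost supported on a finite set beyond the earlier ones. This set defines $Q_n$. Further, $f_j-\bar f_j=\sum_{i>j}r_{k_i}\phi_{i,j}$, where $\phi_{i,j}$ depends only on $r_{k_1},\dots,r_{k_{i-1}}$. When $k_i$ is to be picked, $r_k\phi_{i,j}z_n\to0$ weakly as $k\to\infty$. So we can make $Q_nD(r_{k_i}\phi_{i,j}z_n)$ as small as we wish for all $j<i$ and $n\in F_j$. This gives (\ref{eq:diag}).

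Apply Lemma \ref{lm:test}, after normalization, to each of the finitely many nonzero values of $f(t)$. We get $\Psi\in L_p(\Omega)$, multilinear in the $z_n$ with $n\in\bigcup F_j$, with linear part $N^{-1/2}\sum_j\sum_{n\in F_j}f_jz_n$ and $\|\Psi\|_p\le(1+\eta)/\gamma_{p'}$. For signs $\epsilon_n$ put $\Psi_\epsilon(t,z)=\Psi(t,(\epsilon_nz_n)_n)$ and $Q_\epsilon=\sum\epsilon_nQ_n$. Then $\|\Psi_\epsilon\|_p=\|\Psi\|_p$ and $\|Q_\epsilon\|\le1$. By multilinearity,
\[
{\rm Ave}_\epsilon\,Q_\epsilon D\Psi_\epsilon=N^{-1/2}\sum_j\sum_{n\in F_j}Q_nD(f_jz_n).
\]
By (\ref{eq:diag}), this vector is within $\eta$ of $\gamma_pDGx$, where $x=N^{-1/2}\sum_j\sum_{n\in F_j}\bar f_j\otimes e_n$. Note that $x\in E$ and $\|x\|=\|\bar f\|$. Hence
\[
(1+\eta)\|D\|/\gamma_{p'}\ge\gamma_p(\|\Pi\|-\eta)-\eta .
\]
Let $\eta\to0$.
\endpf

\section{Stabilizing embeddings into stable spaces}

We recall what we need from \cite{KM}. A separable Banach space $X$ is {\em stable} if $\lim_n\lim_m\|x_n+y_m\|=\lim_m\lim_n\|x_n+y_m\|$ for all bounded sequences for which the limits exist. The spaces $L_p$, $1\le p<\infty$, are stable.

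A {\em type} on a stable space $X$ is a function $\tau(x)=\lim\|x+x_n\|$, and $\|\tau\|=\tau(0)$. Vectors are identified with the types of constant sequences. The topology of pointwise convergence on types is metrizable, and bounded sets are relatively compact. The dilation $a\tau$ is the type of $(ax_n)$. If $\tau'$ is the type of $(y_m)$, the convolution is $(\tau*\tau')(x)=\lim_n\lim_m\|x+x_n+y_m\|$. Convolution is commutative, associative and separately continuous. Dilation is continuous and distributes over convolution.

A type is {\em symmetric} if $(-1)\tau=\tau$. It is an {\em $\ell_q$-type} if $a\tau*b\tau=\|(a,b)\|_q\,\tau$ for all real $a,b$. The theorem of Krivine and Maurey says the following: {\em a closed set of symmetric types which is invariant under dilations and convolutions and has a nonzero element contains a nonzero $\ell_q$-type for some $1\le q\le\infty$.}

\medskip
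\noindent{\bf Proof of Theorem \ref{thm:stable}.}
Let $A\|a\|\le\|Ta\|\le B\|a\|$, with $A>0$. Let $E_k=\ell_{q_1}(\cdots(\ell_{q_k}))$, with unit vectors $e_\nu$, $\nu\in\N^k$, and let $E_0=\R$. All vectors below are finitely supported. By downward induction on $k$ we define types $\tau_\nu$, $\nu\in\N^k$, such that the convolution $\tau[a]$ of the types $a_\nu\tau_\nu$ satisfies
\begin{equation}\label{eq:types}
A\|a\|\le\|\tau[a]\|\le B\|a\|\qquad(a\in E_k).
\end{equation}
For $k=d$ take $\tau_\nu=Te_\nu$.

Suppose that level $k+1$ is done. Fix $\nu\in\N^k$ and put $q=q_{k+1}$. Let $\mathcal C_N$ be the closure of the set of types $\tau[e_\nu\otimes b]$ with $b$ supported beyond $N$, and let $\mathcal C=\bigcap_N\mathcal C_N$. This set is closed and invariant under dilations. It is also invariant under convolutions. Indeed, if $\sigma,\sigma'\in\mathcal C$, separate continuity gives first $\tau[e_\nu\otimes b]*\sigma'\in\mathcal C_N$ for $b$ supported beyond $N$, and then $\sigma*\sigma'\in\mathcal C_N$.

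Each $\sigma\in\mathcal C$ is the limit of $\tau[e_\nu\otimes b_n]$ for some successive blocks $b_n$ whose $\ell_q$ norms converge, say to $r$. Taking iterated limits in (\ref{eq:types}) we get
\begin{equation}\label{eq:growth}
Ar\|\lambda\|_q\le\|\lambda_1\sigma*\dots*\lambda_m\sigma\|\le Br\|\lambda\|_q .
\end{equation}
In particular, if $\sigma$ is a limit point of $(\tau_{\nu i})_i$, then $\sigma*(-1)\sigma$ is a nonzero symmetric element of $\mathcal C$. So $\mathcal C$ contains a nonzero $\ell_{\tilde q}$-type, and (\ref{eq:growth}) forces $\tilde q=q$. After a dilation, this type is $\tau_\nu=\lim_n\tau[e_\nu\otimes b_{\nu,n}]$ for successive blocks $b_{\nu,n}$ normalized in $\ell_q$.

A {\em refinement} of $a\in E_k$ is a vector $a'=\sum_\nu a_\nu\,e_\nu\otimes b_{\nu,n(\nu)}\in E_{k+1}$. It has the same norm as $a$. By separate continuity, $\tau[a]$ is the limit of $\tau[a']$ along some sequence of disjointly supported refinements. This proves (\ref{eq:types}) at level $k$. Note also that $\tau[a]$ is an $\ell_{q_{k+1}}$-type, being a convolution of such types.

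We now select vectors $a^\nu\in E_k$, for $\nu\in\N^k$ and $0\le k\le d$. We take $a^\emptyset=1$, and the vectors $a^{\nu i}$, $i\in\N$, will be disjointly supported refinements of $a^\nu$. For any such selection, $e_\nu\mapsto a^\nu$ is an isometry of $E_k$ into itself. This follows by induction on $k$: the $a^\nu$, $\nu\in\N^k$, are disjointly supported, and taking $\ell_{q_{k+1}}$ norms in the last index turns $\sum\lambda_{\nu i}a^{\nu i}$ into $\sum_\nu\|(\lambda_{\nu i})_i\|_{q_{k+1}}|a^\nu|$. Let $J$ be this isometry for $k=d$.

Fix $\eta>0$ and enumerate the nodes so that each comes after its parent. Let $\nu i$, with $\nu\in\N^k$, be the $n$-th node, and let $\Theta$ be the set of the first $n$ nodes. For $\lambda\in[-1,1]^\Theta$ consider the norm of the convolution of the types $\lambda_\mu\tau[a^\mu]$, $\mu\in\Theta$. To {\em merge} the last node is to delete it and to replace $\lambda_\nu$ by $\|(\lambda_\nu,\lambda_{\nu i})\|_{q_{k+1}}$.

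Choose $a^{\nu i}$ so that merging changes this norm by at most $2^{-n}\eta$, for every $\lambda\in[-1,1]^\Theta$. This is possible because $\tau[a^\nu]$ is an $\ell_{q_{k+1}}$-type, so the change tends to $0$ for each $\lambda$ along the sequence of refinements found above. The convergence is uniform, since the functions of $\lambda$ involved have a common Lipschitz constant.

Finally let $\lambda$ be a unit vector of $E_d$, extended by $0$ to the other nodes. Start with a set $\Theta$ containing its support and merge the nodes in reverse order. A node is deleted only after all its children are. So the coefficients stay in $[-1,1]$, and the last coefficient of the root is $\|\lambda\|=1$. Therefore $\big|\,\|TJ\lambda\|-\|\tau_\emptyset\|\,\big|\le\eta$. Since $\|\tau_\emptyset\|\ge A$, the theorem follows.
\endpf

\section{Concluding remarks}

\noindent 1. Let $1<p\ne2<\infty$ and let $T:L_p\to L_p$ be an isomorphism. Apply Theorem \ref{thm:main} to its restriction to an isometric copy of $H_p$. We get a subspace isometric to $H_p$ on which $T$ is a $(1+\e)$-isomorphism for the usual norm of $L_p$, and whose image is $(1+\e)K_p(H_p)$-complemented.

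\noindent 2. For these $p$, the space $H_p$ cannot be replaced in Theorem \ref{thm:main} by $L_p$ with its usual norm. The Proposition, with $X=L_p$, shows that $L_p$ admits no $d$-isomorphism into $H_p$ with $d<K_p(H_p)$, and $K_p(H_p)>1$. So an isomorphism of $L_p$ onto an isometric copy of $H_p$ does not stabilize on an almost isometric copy of $L_p$.

\noindent 3. Some assumption on the range is needed in Theorem \ref{thm:stable}, already for $d=1$, because $\ell_q$ is distortable for $1<q<\infty$ \cite{OS}.

\end{document}
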